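\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\scp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}

\title{Exact recovery and sharp convergence rates for Tikhonov
regularization with anisotropic total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
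\maketitle

\begin{abstract}
We study the reconstruction of piecewise constant images with axis-parallel
edges from finitely many Fourier coefficients by anisotropic total variation.
Holler and Wirth proved exact recovery, and the $L^1$ rate $\sqrt\delta$ for
noise of norm $\delta$, under a global condition on the signs of the jumps.
They conjectured that the rate can be improved and expected that some sign
condition is necessary. We settle both questions.

A planar image of this kind is recovered at some finite cutoff if and only if
it is locally monotone in each variable. Sufficiency, together with the rate
$\sqrt\delta$, holds in every dimension and needs only local separation of the
edges. The conjecture is false. For every large cutoff there are a fixed image,
with separation bounded below independently of the cutoff, and noisy data for
which no regularization parameter gives an error of smaller order than
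$\sqrt\delta$. The upper and the lower bound both rest on the Bregman-Taylor
distance.
\end{abstract}

\section{Introduction}

Our subject is the recovery of a piecewise constant image from its low
frequencies. The image is a real function $u^+$ on the torus
$\T^d=(\R/2\pi\Z)^d$, and the forward operator is the Fourier partial sum
\[
Ku=\sum_{|k|_\infty\le n}\hat u_k\,e^{ik\cdot x}.
\]
The data $g^\delta\in L^2(\T^d)$ satisfy $\norm{g^\delta-Ku^+}\le\delta$. For
images with axis-parallel edges a natural penalty is the anisotropic total
variation $J(u)=\sum_{i=1}^d|D_iu|(\T^d)$. With exact data one solves
\begin{equation}\label{eq:P}
\text{minimize } J(u)\ \text{ subject to }\ Ku=Ku^+,
\end{equation}
and with noisy data one takes a minimizer $u^{\alpha,\delta}$ of
\begin{equation}\label{eq:Psi}
\Psi(u)=\tfrac12\norm{Ku-g^\delta}^2+\alpha J(u),\qquad\alpha>0.
\end{equation}
Both problems have solutions, because $Ku$ determines the mean of $u$ and $BV$
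embeds compactly into $L^1$.

For a general convex penalty, a source condition gives rates in the Bregman
distance \cite{BO,HKPS}. This distance is degenerate when the penalty is
one-homogeneous. Lorenz \cite{Lorenz}, building on \cite{BL}, overcame the
degeneracy for the $\ell^1$ penalty by adding the Taylor remainder
$\norm{K(u-u^+)}^2$ of the fidelity term. The Bregman distance controls the
error up to a finite dimensional part, and injectivity of $K$ on that part
controls the rest. This gives the rate $\sqrt\delta$ in the 1-norm. Grasmair,
Haltmeier and Scherzer \cite{GHS} improved the rate to $\delta$. For point
sources, exact recovery from low frequencies was proved in \cite{CFG}, and a
linear rate for positions and amplitudes was proved in \cite{DP} under a
non-degeneracy condition. For isotropic total variation, stability of the edges
under an analogous condition is shown in \cite{DDP}.

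The work closest to ours is that of Holler and Wirth \cite{HW}. They take $d=2$
and an image which is constant on the cells of a rectangular grid, with
parallel grid lines at least $C/n$ apart. They also assume that the jump of
$u^+$ keeps one sign along each entire grid line. They prove that $u^+$ is the
only solution of \eqref{eq:P} and that
$\norm{u^{\alpha,\delta}-u^+}_1=\bigO(\sqrt\delta)$ for $\alpha\sim\delta$. Two
questions are raised in \cite[Remark~4]{HW}.
\begin{enumerate}
\item They expect that a possibly weakened form of the sign condition is
necessary for exact recovery. Which form is it?
\item They conjecture that the rate can be improved, and their experiments
indicate $\bigO(\delta)$. Is this true?
\end{enumerate}
(In \cite{HW} the letter $\delta$ bounds half the squared norm of the noise, so
the two rates read $\delta^{1/4}$ and $\delta^{1/2}$ there.)

We answer both questions. Section~\ref{sec:prelim} contains the tools. In
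Section~\ref{sec:mono} we prove a Bregman-Taylor estimate for $J$ and deduce
exact recovery and the rate $\sqrt\delta$, in all dimensions and under purely
local assumptions (Theorem~\ref{thm:upper}). Section~\ref{sec:nonmono} shows
that in the plane our local sign condition is also necessary
(Corollary~\ref{cor:iff}). In Section~\ref{sec:linear} we disprove the
conjecture, for every parameter choice rule (Theorem~\ref{thm:lower}).
Section~\ref{sec:concl} lists what remains open.

\paragraph{Notation.}
We write $\norm{\cdot}$ and $\norm{\cdot}_1$ for the norms of $L^2$ and $L^1$,
and $\scp{\varphi}{v}=\int\varphi v$. The measure $D_iu$ is the $i$-th
distributional derivative of $u\in BV(\T^d)$. Cubes are open and
axis-parallel, and differences of coordinates are taken inside the cube at
hand. Given a length $0<\Delta\le\pi$, we put
\[
[\varphi]_k=\max_{|\beta|\le k}\Delta^{|\beta|}\norm{\partial^\beta\varphi}_\infty,
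\qquad
\norm{v}_{-k}=\sup\{\scp{\varphi}{v}:\varphi\in C^\infty(\T^d),\ [\varphi]_k\le1\}.
\]
Thus $\norm v_{-2}\le\norm v_{-1}\le\norm v_1$. Unless stated otherwise, $C$
denotes constants which depend on $d$ only. We write $C_d$ for a sufficiently
large constant of this kind.

\section{Preliminary results}
\label{sec:prelim}

We begin with the class of images.

\begin{definition}\label{def:sep}
A function $u$ on $\T^d$ is \emph{$\Delta$-separated} if every cube $Q$ of side
$\Delta$ contains a point $c$ such that $u$ is constant on each component of
$Q\setminus\bigcup_i\{x_i=c_i\}$. It is \emph{locally monotone} if, in
addition, on each such cube each of the measures $D_iu$ is nonnegative or
nonpositive.
\end{definition}

The only property of $K$ which enters the upper bounds is the following one.

\begin{lemma}\label{lem:jackson}
For $v\in L^1(\T^d)$ we have
$\norm v_{-2}\le C\norm{Kv}+C(n\Delta)^{-1}\norm v_{-1}$.
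\end{lemma}
\begin{proof}
A tensor product of Jackson kernels \cite[Chapter~7]{DL} is a nonnegative
trigonometric polynomial $k_n$ of degree at most $n$ in each variable, with
$\int k_n=1$ and $\int|x|k_n(x)\,dx\le C/n$. Let $[\varphi]_2\le1$ and
$p=k_n*\varphi$. Then $\norm p_\infty\le1$ and
$[\varphi-p]_1\le C/(n\Delta)$. Now use
$\scp\varphi v=\scp p{Kv}+\scp{\varphi-p}v$.
\end{proof}

To localize, fix $h=2\pi/\lceil12\pi/\Delta\rceil$, so that
$\Delta/7\le h\le\Delta/6$. Let $G\subset\T^d$ be the grid of mesh size $h$.
Choose $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{j\in\Z}\chi(t-j)=1$, and put
\[
\chi_y(x)=\prod_i\chi\Bigl(\frac{x_i-y_i}h\Bigr),\qquad
Q_y=y+(-2h,2h)^d,\qquad y\in G.
\]
The next lemma splits a test function into a part which is locally finite
dimensional and a divergence. The construction is tensor product
interpolation, as it is used for finite elements.

\begin{lemma}\label{lem:split}
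For every $y\in G$ let $c^y$ and $\tilde c^y$ be points in the cube of side
$\Delta$ centered at $y$. Then every $\varphi\in C^\infty(\T^d)$ can be written
as
\[
\varphi=\psi+\sum_{y\in G}\sum_{i=1}^d\partial_iw_{y,i},
\]
where $\psi$ is smooth with $[\psi]_2\le C[\varphi]_0$, and
$w_{y,i}\in C_c^\infty(Q_y)$ satisfies
\[
|w_{y,i}(x)|\le C\min\Bigl\{[\varphi]_0\,|x_i-c_i^y|,\
[\varphi]_1\,\frac{|x_i-c^y_i|\,|x_i-\tilde c^y_i|}{\Delta}\Bigr\}.
\]
\end{lemma}
\begin{proof}
We start in one variable. Fix $e\in C_c^\infty(-1,1)$ with $\int e=1$, and
$\zeta\in C_c^\infty(-2,2)$ with $0\le\zeta\le1$ and $\zeta=1$ on $[-1,1]$. Let
$c,\tilde c\in[-4,4]$. For $f\in C_c^\infty(-1,1)$ the function
\[
F(t)=\int_{-\infty}^t\Bigl(f-e\int f\Bigr)
\]
is supported in $[-1,1]$. Let $\ell$ be the affine function which interpolates
$F$ at $c$ and $\tilde c$; if $c=\tilde c$ we take the tangent. Put
\[
Vf=\zeta\,(F-\ell),\qquad Sf=e\int f+(\zeta\ell)'.
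\]
Since $\zeta F=F$, we have $f=Sf+(Vf)'$. The slope of $\ell$ is bounded by
$\norm{F'}_\infty\le C\norm f_\infty$. Hence $Sf$ is a combination of the three
fixed functions $e$, $\zeta'$ and $(t\zeta)'$, with coefficients which are
linear in $f$ and bounded by $C\norm f_\infty$. The usual bounds for the
interpolation error give
\[
|Vf(t)|\le C\min\{\norm f_\infty|t-c|,\ \norm f_{C^1}|t-c|\,|t-\tilde c|\}.
\]

For $f\in C_c^\infty((-1,1)^d)$ let $S_i$ and $V_i$ act on the $i$-th variable,
with nodes $c_i$ and $\tilde c_i$. Telescoping gives
\[
f=S_1\cdots S_df+\sum_i\partial_i\bigl(V_iS_1\cdots S_{i-1}f\bigr).
\]
The first term lies in a fixed space of dimension at most $3^d$ and has $C^2$
norm at most $C\norm f_\infty$. For $j\ne i$ the operator $S_j$ is bounded in
the supremum norm, commutes with $\partial_i$, and does not enlarge the support
in the $i$-th variable. So the bound for $V$ applies to
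$V_iS_1\cdots S_{i-1}f$.

Apply this to $f=\chi_y\varphi$ in the coordinates $t=(x-y)/h$ and sum over
$y$. The cubes $Q_y$ have bounded overlap, and the claim follows.
\end{proof}

The counterexample will need three elementary inequalities. Put
$\sinc t=\sin t/t$, $\Si(t)=\int_0^t\sinc$ and
$\Lambda(t)=\int_0^t\Si=t\Si(t)+\cos t-1$.

\begin{lemma}\label{lem:ineq}
Let
\[
f_1=\Lambda-1+\cos t,\qquad f_2=2+\cos t-3\sinc t,\qquad
f_3=\tfrac2\pi\Lambda+t-\Si.
\]
Then $f_1/t^4$, $f_2/t^4$, $f_3/t^2$ and $\Lambda/t^2$ extend to continuous,
strictly positive functions on $\R$.
\end{lemma}
\begin{proof}
The limits at $0$ are $1/36$, $1/60$, $1/\pi$ and $1/2$. Let $t>0$. Rotating
the path of integration in $\int_t^\infty e^{is}s^{-1}ds$ gives
\[
\frac\pi2-\Si(t)=\operatorname{Re}\Bigl(e^{it}\int_0^\infty\frac{e^{-y}}{t+iy}\,dy\Bigr).
\]
Since $|t+iy|\ge t$ and $|t/(t+iy)-1|\le y/t$, it follows that
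\begin{equation}\label{eq:si}
\Si(t)\ge\frac\pi2-\frac1t,\qquad\Lambda(t)\ge\frac{\pi t}2-1-\frac1t.
\end{equation}
The derivative $f_1'=\Si-\sin$ is positive on $(0,\pi]$, because $\sinc>\cos$
there. It is positive on $[\pi,\infty)$ by \eqref{eq:si}. So $f_1(t)>0$, and
hence $\Lambda(t)>0$. The inequality $f_2(t)>0$ is that of Cusa and Huygens. It
holds because $t-3\sin t/(2+\cos t)$ has the derivative
$(1-\cos t)^2/(2+\cos t)^2$. The functions $f_1$, $f_2$ and $\Lambda$ are even.

Clearly $f_3(t)>0$. It remains to treat
$f_3(-t)=\frac2\pi\Lambda(t)-t+\Si(t)$. For $t\le3$ we use
$\sinc s\ge1-s^2/6$ and obtain
\[
f_3(-t)\ge\frac2\pi\Bigl(\frac{t^2}2-\frac{t^4}{72}\Bigr)-\frac{t^3}{18}
\ge\Bigl(\frac3{4\pi}-\frac16\Bigr)t^2>0.
\]
For $t\ge3$, \eqref{eq:si} gives $f_3(-t)\ge\frac\pi2-\frac13-\frac8{3\pi}>0$.
\end{proof}

\section{Regularization with local monotonicity}
\label{sec:mono}

Throughout this section $u^+$ is $\Delta$-separated and locally monotone. We
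first construct a subgradient of $J$ at $u^+$.

For $y\in G$ consider the cube of side $\Delta$ centered at $y$. Let $c^y$ be
the point given by Definition~\ref{def:sep}, and choose signs $s_{y,i}=\pm1$
with $s_{y,i}D_iu^+\ge0$ on this cube. There the weight
$\omega_{y,i}(x)=|x_i-c_i^y|/\Delta$ satisfies
\begin{equation}\label{eq:weight}
0\le\omega_{y,i}\le1,\qquad\omega_{y,i}\,D_iu^+=0.
\end{equation}
The functions $\tilde\chi_y=5^{-d}\sum_{y'\in G,\,|y'-y|_\infty\le2h}\chi_{y'}$
form a partition of unity. Each has compact support in the corresponding cube
and equals $5^{-d}$ on $Q_y$. Define the smooth vector field
\[
z_i=\sum_{y\in G}s_{y,i}\,\tilde\chi_y\,(1-\omega_{y,i}^2).
\]
It satisfies
\begin{equation}\label{eq:z}
|z_i|\le1-\sum_y\tilde\chi_y\omega_{y,i}^2,\qquad
\sum_i\int z_i\,dD_iu^+=J(u^+),\qquad
[\dive z]_2\le\frac C\Delta.
\end{equation}
Thus $-\dive z$ is a subgradient of $J$ at $u^+$. The associated Bregman
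distance and the Taylor distance are
\begin{align}
R(u)&=J(u)-\sum_i\int z_i\,dD_iu=J(u)-J(u^+)+\scp{\dive z}{u-u^+},\label{eq:R}\\
T(u)&=\norm{K(u-u^+)}^2.\nonumber
\end{align}
Note that $0\le R\le2J$.

Estimate \eqref{eq:BT} below is the counterpart of \cite[Lemma~4.2]{Lorenz}.
Our subgradient need not lie in the range of $K^*$, and \eqref{eq:VI} takes the
place of the source condition.

\begin{lemma}\label{lem:BT}
If $n\Delta\ge C_d$, then every $u\in BV(\T^d)$ satisfies
\begin{align}
\norm{u-u^+}_{-1}&\le C\bigl(\sqrt{T(u)}+\Delta R(u)\bigr),\label{eq:weak}\\
\norm{u-u^+}_1^2&\le C\bigl(T(u)+\Delta^2J(u)R(u)\bigr),\label{eq:BT}\\
\tfrac12R(u)&\le J(u)-J(u^+)+C\Delta^{-1}\sqrt{T(u)}.\label{eq:VI}
\end{align}
\end{lemma}
\begin{proof}
Put $v=u-u^+$ and
\[
W_k=\sum_{y,i}\int_{Q_y}\omega_{y,i}^k\,d|D_iv|,\qquad k=1,2.
\]
By \eqref{eq:weight} we may replace $v$ by $u$ in $W_k$. So \eqref{eq:z} gives
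$W_2\le5^dR(u)$. The Cauchy-Schwarz inequality and the bounded overlap of the
$Q_y$ give $W_1^2\le CJ(u)R(u)$.

Apply Lemma~\ref{lem:split} with $\tilde c^y=c^y$. For every smooth $\varphi$,
\begin{equation}\label{eq:pair}
\scp\varphi v=\scp\psi v-\sum_{y,i}\int w_{y,i}\,dD_iv.
\end{equation}
Taking the supremum over $[\varphi]_1\le1$ and over $[\varphi]_0\le1$ yields
\begin{equation}\label{eq:two}
\norm v_{-1}\le C\norm v_{-2}+C\Delta W_2,\qquad
\norm v_1\le C\norm v_{-2}+C\Delta W_1.
\end{equation}
Insert Lemma~\ref{lem:jackson} into the first inequality. For large $n\Delta$
the term $C(n\Delta)^{-1}\norm v_{-1}$ is absorbed on the left, which proves
\eqref{eq:weak}. The second inequality in \eqref{eq:two}, together with
\eqref{eq:weak} and $R^2\le2JR$, proves \eqref{eq:BT}.

Finally, \eqref{eq:z}, Lemma~\ref{lem:jackson} and \eqref{eq:weak} give
\[
|\scp{\dive z}v|\le\frac C\Delta\norm v_{-2}
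\le\frac C\Delta\sqrt{T(u)}+\frac C{n\Delta}R(u).
\]
For large $n\Delta$ the last term is at most $R(u)/2$, and \eqref{eq:VI}
follows from \eqref{eq:R}.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $u^+$ be $\Delta$-separated and locally monotone, and let $n\Delta\ge C_d$.
Then $u^+$ is the only solution of \eqref{eq:P}. For $\delta>0$ and
$\alpha=\Delta\delta$, every minimizer of \eqref{eq:Psi} satisfies
\[
\norm{u^{\alpha,\delta}-u^+}_1\le C\Bigl(\delta+\sqrt{\Delta J(u^+)\,\delta}\Bigr),
\qquad
\norm{u^{\alpha,\delta}-u^+}_{-1}\le C\delta.
\]
Every choice $\alpha\sim\delta$ gives the same orders $\sqrt\delta$ and
$\delta$.
\end{theorem}
\begin{proof}
A solution $u$ of \eqref{eq:P} has $T(u)=0$ and $J(u)\le J(u^+)$. Then $R(u)=0$
by \eqref{eq:VI}, and $u=u^+$ by \eqref{eq:BT}.

For the rates we complete the square as in \cite{Lorenz}. Let
$u=u^{\alpha,\delta}$ and $r=\norm{Ku-g^\delta}$, and let $\rho=C/\Delta$ be
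the constant in \eqref{eq:VI}. From $\Psi(u)\le\Psi(u^+)$ we get
$r^2+2\alpha(J(u)-J(u^+))\le\delta^2$. With \eqref{eq:VI} and
$\sqrt{T(u)}\le r+\delta$ this becomes
\[
(r-\alpha\rho)^2+\alpha R(u)\le(\delta+\alpha\rho)^2.
\]
Therefore
\[
\sqrt{T(u)}\le2(\delta+\alpha\rho),\qquad
R(u)\le\frac{(\delta+\alpha\rho)^2}\alpha,\qquad
J(u)\le J(u^+)+\frac{\delta^2}{2\alpha}.
\]
Insert these bounds into \eqref{eq:BT} and \eqref{eq:weak}.
\end{proof}

\begin{remark}[The results of Holler and Wirth \cite{HW}]
The sign and separation assumptions of \cite{HW} imply ours, up to the value of
the constant. Ours allow the sign to change along a line, and they put no
restriction on edges which are far from each other. For example, take boxes
with side lengths between $\Delta$ and $\pi$, mutual $\ell^\infty$ distances at
least $\Delta$, and arbitrary gray values on a constant background.
Theorem~\ref{thm:upper} admits of the order of $n^d$ such boxes in general
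position. A global separation of the edge coordinates admits only $\bigO(n)$ of
them. The passage from a quadratically weighted variation to the $L^1$ norm by
the Cauchy-Schwarz inequality is already used in \cite{HW}.
\end{remark}

\begin{remark}[The source condition]
Inequality \eqref{eq:VI} is a variational source condition in the sense of
\cite{HKPS}. We obtained it by approximating a subgradient from the range of
$K^*$ and absorbing the error. This is the idea of inexact dual certificates,
see Gross \cite{Gross}. The absorption works because \eqref{eq:weak}, unlike
the $L^1$ estimate, is linear in $R$.
\end{remark}

\section{Regularization without local monotonicity}
\label{sec:nonmono}

If a jump changes its sign at a junction, a slight blur lowers $J$ to first
order and changes the data only to second order.

\begin{theorem}\label{thm:nec}
Let $d=2$, and let $u^+$ be $\Delta$-separated but not locally monotone. Then
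there is no $n$ for which $u^+$ solves \eqref{eq:P}.
\end{theorem}
\begin{proof}
After exchanging the variables if necessary, $D_1u^+$ takes both signs on some
square of side $\Delta$. In this square it is carried by the line $x_1=c_1$,
with a constant density on each side of $c_2$. The two densities are $b$ and
$-b'$, where $b,b'>0$. Put
\[
u_t(x)=\tfrac12\bigl(u^+(x_1,x_2+t)+u^+(x_1,x_2-t)\bigr).
\]
For small $t>0$ the two translates of $D_1u^+$ have opposite signs on
$\{c_1\}\times(c_2-t,c_2+t)$. Using the triangle inequality everywhere else, we
get
\[
J(u_t)\le J(u^+)-2t\min\{b,b'\}.
\]
The trigonometric polynomial $p_t=K(u^+-u_t)$ has the coefficients
$(1-\cos k_2t)\hat u_k^+$, so $J(p_t)=\bigO(t^2)$ for fixed $n$. Now
$K(u_t+p_t)=Ku^+$, while $J(u_t+p_t)<J(u^+)$ for small $t$.
\end{proof}

Together with Theorem~\ref{thm:upper} this answers the first question.

\begin{corollary}\label{cor:iff}
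For a $\Delta$-separated image $u^+$ on $\T^2$ the following are equivalent.
\begin{enumerate}
\item $u^+$ solves \eqref{eq:P} for some $n$.
\item $u^+$ is the only solution of \eqref{eq:P} for every $n\ge C_2/\Delta$.
\item $u^+$ is locally monotone.
\end{enumerate}
\end{corollary}

\begin{remark}[Binary images]
A black and white pixel image is locally monotone exactly when none of its
$2\times2$ blocks is a checkerboard. So the recoverable binary images are those
called well-composed in digital topology \cite{LER}.
\end{remark}

\section{Regularization with a linear rate?}
\label{sec:linear}

Theorem~\ref{thm:upper} gives a linear rate in a weak norm. We show that the
data also determine a separated image with a linear rate in $L^1$, and that the
minimizers of \eqref{eq:Psi} can nevertheless miss this rate.

\subsection{The data allow a linear rate}

\begin{proposition}\label{prop:lip}
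If $u$ and $\tilde u$ are $\Delta$-separated and $n\Delta\ge C_d$, then
\[
\norm{u-\tilde u}_1\le C\norm{K(u-\tilde u)}.
\]
\end{proposition}
\begin{proof}
Use Lemma~\ref{lem:split} with the points $c^y$ of $u$ and the points
$\tilde c^y$ of $\tilde u$. For $v=u-\tilde u$ the function $w_{y,i}$ vanishes
on the two hyperplanes which carry $D_iv$ in $Q_y$. So \eqref{eq:pair} gives
$\norm v_1\le C\norm v_{-2}$. Apply Lemma~\ref{lem:jackson} and absorb the term
$C(n\Delta)^{-1}\norm v_1$.
\end{proof}

Hence every $\Delta$-separated image which fits the data up to $\delta$ has the
$L^1$ error $\bigO(\delta)$.

\subsection{Total variation does not attain it}

Our example is a staircase. Let $a$ be a number closest to $\pi/2$ with
\begin{equation}\label{eq:a}
(n+\tfrac12)\,a\in\tfrac{5\pi}4+2\pi\Z.
\end{equation}
Then $|a-\pi/2|\le\pi/n$, and $a=\pi/2$ if $n\equiv2\pmod4$. Put
\[
(\xi_0,\xi_1,\xi_2,\xi_3)=(0,a,-a,\pi),\qquad(b_0,b_1,b_2,b_3)=(1,1,1,-3).
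\]
Let $U^+$ be the step function on $\T$ with mean zero and jumps $b_m$ at
$\xi_m$, and let
\begin{equation}\label{eq:stair}
u^+(x)=\sum_{i=1}^dU^+(x_i).
\end{equation}
For large $n$ the nodes are more than $1$ apart. The jump of $u^+$ is constant
along each grid hyperplane. So for $d=2$ and large $n$ all assumptions of
\cite{HW} hold.

We need a subgradient in the range of $K^*$ which is degenerate at the middle
step. Let
\[
\Dir(x)=\frac1{2\pi}\sum_{|k|\le n}e^{ikx}=\frac{\sin((n+\frac12)x)}{2\pi\sin(x/2)}
\]
be the Dirichlet kernel.

\begin{lemma}\label{lem:cert}
For every sufficiently large $n$ there is a real trigonometric polynomial $q$
of degree at most $n$ with the following properties.
\begin{enumerate}
\item $q(\xi_m)=b_m/|b_m|$ for all $m$, and $|q|<1$ at all other points.
\item $q''(0)=0$, $q^{(4)}(0)<0$, and $q''(\xi_m)\ne0$ for $m=1,2,3$.
\item There are real numbers $\kappa_m$, $\nu_m$ and $\gamma$ with
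$\sum_m\kappa_m=0$, $\nu_0=0$ and $\gamma>0$ such that
\[
q''(x)=\sum_{m=0}^3\bigl(\kappa_m\Dir(x-\xi_m)+\nu_m\Dir'(x-\xi_m)\bigr)+\gamma\Dir''(x).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
All limits are taken for $n\to\infty$ with fixed parity.

\emph{Step 1: the ansatz.} Let $r,s,\Gamma$ be real parameters. Let $H$ be the
even, piecewise affine function on $\T$ with $H(0)=0$, slope $-s/n$ on $(0,a)$,
jump $r/n$ at $a$, and slope $-1$ on $(a,\pi)$. It is continuous at $0$ and
$\pi$, and at $\pm a$ we give it the mean of its one-sided limits. The slope of
$H$ jumps at $\xi_m$ by $k_m$, where
\[
k_0=-2s/n,\qquad k_1=k_2=-1+s/n,\qquad k_3=2.
\]
Let $p$ be the $n$-th Fourier partial sum of $H$ plus $\Gamma n^{-3}\Dir$. Then
$p$ is even and
\begin{equation}\label{eq:p2}
p''(x)=\sum_mk_m\Dir(x-\xi_m)+\frac rn\bigl(\Dir'(x-a)-\Dir'(x+a)\bigr)
+\frac\Gamma{n^3}\Dir''(x).
\end{equation}
Introduce the tails
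\[
E_1(x)=-\sum_{k>n}\frac{\sin kx}{\pi k},\qquad
E_2(x)=\sum_{k>n}\frac{\cos kx}{\pi k^2}.
\]
Let $H'$ be the piecewise constant slope, with mean values at the nodes.
Comparing Fourier series gives
\begin{align*}
p(x)&=H(x)+\sum_mk_mE_2(x-\xi_m)+\frac rn\bigl(E_1(x-a)-E_1(x+a)\bigr)
+\frac\Gamma{n^3}\Dir(x),\\
p'(x)&=H'(x)+\sum_mk_mE_1(x-\xi_m)+\frac rn\bigl(\Dir(x-a)-\Dir(x+a)\bigr)
+\frac\Gamma{n^3}\Dir'(x).
\end{align*}
The tail $E_1$ is uniformly bounded, $nE_2(0)\to1/\pi$, and summation by parts
gives
\[
|E_1(x)|+n|E_2(x)|\le\frac C{1+n|x|},\qquad|x|\le\pi.
\]
For bounded parameters it follows that $p(0)=\bigO(n^{-2})$ and
\begin{equation}\label{eq:global}
p(x)-p(0)=H(x)+\bigO\Bigl(\frac1{n\,(1+n\dist(x,\{a,\pi\}))}\Bigr),
\qquad0\le x\le\pi,
\end{equation}
and also that
\begin{equation}\label{eq:lim1}
p'(a)\to\frac r\pi-\frac12,\qquad
n\bigl(p(a)-p(0)\bigr)\to-\frac{\pi s}2+\frac r2-\frac1\pi.
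\end{equation}
The closed formula for $\Dir$ and \eqref{eq:a} give
\[
\frac{\Dir(t/n)}n\to\frac{\sinc t}\pi,\qquad
\Dir\Bigl(\frac tn\pm a\Bigr)\to-\frac{\cos t\pm\sin t}{2\pi},\qquad
\Dir\Bigl(\frac tn-\pi\Bigr)\to\frac{(-1)^n\cos t}{2\pi},
\]
locally uniformly in $t$ and with all derivatives. So \eqref{eq:p2} yields, in
the same sense,
\begin{equation}\label{eq:lim2}
\pi p''(t/n)\to-2s\sinc t+\bigl(1+(-1)^n+r\bigr)\cos t+\Gamma\sinc''t.
\end{equation}

\emph{Step 2: the parameters.} We require
\begin{equation}\label{eq:cond}
p'(a)=0,\qquad n\bigl(p(a)-p(0)\bigr)=0,\qquad p''(0)=0.
\end{equation}
This is a linear system for $(r,s,\Gamma)$. By \eqref{eq:lim1},
\eqref{eq:lim2} and $\sinc''(0)=-1/3$, it converges to an invertible triangular
system. Hence it is solvable for large $n$, and
\[
r\to\frac\pi2,\qquad2s\to B:=1-\frac4{\pi^2},\qquad
\Gamma\to3(A-B),\qquad A:=1+(-1)^n+\frac\pi2.
\]
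For both parities $A>B>0$. In particular $\Gamma>0$ for large $n$.

\emph{Step 3: near the nodes.} Integrate \eqref{eq:lim2} twice, and do the same
with \eqref{eq:p2} near $a$ and $\pi$. There the terms centered at the other
nodes vanish in the limit, since $\Dir^{(k)}=\bigO(n^k)$ away from $0$. With
$p'(0)=p'(a)=p'(\pi)=0$ and the functions of Lemma~\ref{lem:ineq} we obtain
\begin{align*}
\pi n^2\bigl(p(t/n)-p(0)\bigr)&\to-B\Lambda+A(1-\cos t)-3(A-B)(1-\sinc t)\\
&\qquad=-Bf_1-(A-B)f_2,\\
n\bigl(p(a+t/n)-p(a)\bigr)&\to-\tfrac1\pi\Lambda+\tfrac12(\Si-t)=-\tfrac12f_3,\\
n\bigl(p(\pi+t/n)-p(\pi)\bigr)&\to\tfrac2\pi\Lambda,
\end{align*}
again locally uniformly with all derivatives. By \eqref{eq:cond} and symmetry,
the left hand sides vanish at $t=0$ to orders at least $4$, $2$ and $2$. So the
convergence persists after division by $t^4$, $t^2$ and $t^2$.
Lemma~\ref{lem:ineq} now shows the following for every fixed $L$ and all large
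$n$. We have $p<p(0)=p(a)$ in the punctured $L/n$-neighborhoods of $0$ and $a$,
and $p>p(\pi)$ in that of $\pi$. Moreover $p^{(4)}(0)<0$, $p''(a)<0$ and
$p''(\pi)>0$.

\emph{Step 4: away from the nodes.} We use \eqref{eq:global}, whose constant
does not depend on $L$.
\begin{itemize}
\item On $[L/n,a/2]$ we have $H\le-sL/n^2$, and the error is $\bigO(n^{-2})$.
\item On $[a/2,a-L/n]$ we have $H\le-sa/(2n)$, and the error is
$\bigO(1/(nL))$.
\item On $[a,\pi]$ we have $p(x)-p(0)=-(x-a)+\bigO(1/n)$.
\end{itemize}
Fix $L$ large. Then $p<p(0)$ on $[L/n,a-L/n]$, and $p(\pi)<p<p(0)$ on
$[a+L/n,\pi-L/n]$. Also $p-p(0)\to0$ uniformly on $[0,a+L/n]$, and
$p-p(0)\to-\pi/2$ uniformly on $[\pi-L/n,\pi]$. Together with Step~3 this
proves $p(\pi)<p<p(0)$ off the nodes. The polynomial
\[
q=1+2\,\frac{p-p(0)}{p(0)-p(\pi)}
\]
has properties 1 and 2, and property 3 follows from \eqref{eq:p2}.
\end{proof}

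The term $\gamma\Dir''$ describes the effect on the data of splitting the
middle step into two. Since $\gamma>0$, the penalty itself produces such a
splitting. This leads to the answer to the second question.

\begin{theorem}\label{thm:lower}
Let $d\ge1$, let $n$ be sufficiently large, and let $u^+$ be given by
\eqref{eq:stair}. There are $c,\bar\delta>0$ and, for
$0\le\delta\le\bar\delta$, data $g^\delta$ with
$\norm{g^\delta-Ku^+}\le\delta$, such that for every $\alpha>0$ every minimizer
of \eqref{eq:Psi} satisfies
\[
\norm{u^{\alpha,\delta}-u^+}_1\ge c\,\min\bigl\{\sqrt{\delta+\alpha},\,1\bigr\}.
\]
\end{theorem}
\begin{proof}
In this proof constants may depend on $n$ and $d$, but not on $\alpha$ or
$\delta$. With $q$ from Lemma~\ref{lem:cert} put $\eta(x)=-\sum_iq'(x_i)$. Then
$K\eta=\eta$, and the Bregman distance belonging to $\eta$ is
\begin{equation}\label{eq:Rq}
R_q(u)=J(u)-\scp\eta u=J(u)-\sum_i\int q(x_i)\,dD_iu
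\ge\int\bigl(1-|q(x_1)|\bigr)\,d|D_1u|.
\end{equation}
We have $R_q(u^+)=0$. Up to a constant, $\Psi$ is the sum of a Taylor term and
this Bregman distance:
\begin{equation}\label{eq:identity}
\Psi(u)=\tfrac12\norm{Ku-g^\delta+\alpha\eta}^2+\alpha R_q(u)+\text{const}.
\end{equation}

\emph{Step 1: the data and a competitor.} For small $\tau,\alpha\ge0$ let
$U_{\tau,\alpha}$ be the step function on $\T$ with mean zero and the jumps
\[
\tfrac12(1+\alpha\kappa_0)\ \text{ at each of }\pm\sqrt\tau,\qquad
b_m+\alpha\kappa_m\ \text{ at }\ \xi_m-\alpha\nu_m/b_m\quad(m=1,2,3).
\]
These jumps add up to zero, and $U_{0,0}=U^+$. Put
$u_{\tau,\alpha}(x)=\sum_iU_{\tau,\alpha}(x_i)$ and
$F(\tau,\alpha)=Ku_{\tau,\alpha}$. The partial sum of $U_{\tau,\alpha}$ has
mean zero and the derivative
\[
\frac{1+\alpha\kappa_0}2\bigl(\Dir(x-\sqrt\tau)+\Dir(x+\sqrt\tau)\bigr)
+\sum_{m=1}^3(b_m+\alpha\kappa_m)\,\Dir\Bigl(x-\xi_m+\frac{\alpha\nu_m}{b_m}\Bigr).
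\]
This expression is even in $\sqrt\tau$, so $F$ is smooth in $(\tau,\alpha)$ up
to $\tau=0$. Property 3 of Lemma~\ref{lem:cert} says that
\begin{equation}\label{eq:dF}
(2\gamma\,\partial_\tau+\partial_\alpha)F(0,0)=-\eta.
\end{equation}
We take the data $g^\delta=F(\tau,0)$ with $\tau=c_0\delta$. Here $c_0>0$ is so
small that $\norm{g^\delta-Ku^+}\le\delta$. These data do not depend on
$\alpha$.

Put $\eps=\tau+2\gamma\alpha$, which is comparable to $\delta+\alpha$. Assume
first that $\eps\le\eps_0$, where $\eps_0$ is a small constant, and let
$\tilde u=u_{\eps,\alpha}$. By \eqref{eq:dF} and Taylor's formula,
\[
\norm{K\tilde u-g^\delta+\alpha\eta}\le C\alpha\eps.
\]
The jumps of $U_{\eps,\alpha}$ have the signs of the $b_m$. We have
$1-q(\pm\sqrt\eps)=\bigO(\eps^2)$, and $1-|q|=\bigO(\alpha^2)$ at the other
three jumps. Hence $R_q(\tilde u)\le C\eps^2$. For a minimizer
$u=u^{\alpha,\delta}$, identity \eqref{eq:identity} now gives
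\[
\tfrac12\norm{Ku-g^\delta+\alpha\eta}^2+\alpha R_q(u)\le C\alpha\eps^2,
\]
and therefore
\begin{equation}\label{eq:close}
R_q(u)\le C\eps^2,\qquad\norm{K(u-\tilde u)}\le C\eps^{3/2}.
\end{equation}

\emph{Step 2: the Taylor term forces the step to spread.} The trigonometric
polynomial
\[
\varphi(t)=\sin^2t\,\frac{(\cos t-\cos a)^2}{(1-\cos a)^2}
\]
has degree $4$ and double zeros at all nodes, and $\varphi(t)=t^2+\bigO(t^4)$
near $0$. So $\int\varphi(x_1)\,dD_1\tilde u=(2\pi)^{d-1}\eps+\bigO(\eps^2)$.
Moreover
$\int\varphi(x_1)\,dD_1(u-\tilde u)=-\scp{\varphi'(x_1)}{K(u-\tilde u)}$. By
\eqref{eq:close}, if $\eps_0$ is small,
\begin{equation}\label{eq:moment}
\int\varphi(x_1)\,dD_1u\ge\eps/2.
\end{equation}

\emph{Step 3: the Bregman distance confines the spreading.} Properties 1 and 2
of Lemma~\ref{lem:cert} give $t^2\varphi(t)\le C(1-|q(t)|)$ for $|t|\le\pi$.
Let $\zeta$ be the cutoff from the proof of Lemma~\ref{lem:split}, and put
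\[
\varphi_0(t)=\varphi(t)\,\zeta\bigl(t/(M\sqrt\eps)\bigr),\qquad|t|\le\pi.
\]
The function $\varphi-\varphi_0$ vanishes for $|t|\le M\sqrt\eps$. So
\eqref{eq:Rq} and \eqref{eq:close} imply
\[
\int(\varphi-\varphi_0)(x_1)\,d|D_1u|\le\frac{CR_q(u)}{M^2\eps}\le\frac{C\eps}{M^2}.
\]
Fix $M$ so that this is at most $\eps/4$, and decrease $\eps_0$ so that
$2M\sqrt{\eps_0}<1$. Since $\varphi_0$ vanishes at all nodes,
\eqref{eq:moment} yields
\[
\frac\eps4\le\int\varphi_0(x_1)\,dD_1(u-u^+)
\le\norm{\varphi_0'}_\infty\norm{u-u^+}_1\le C\sqrt\eps\,\norm{u-u^+}_1.
\]
This is the claim for $\eps\le\eps_0$.

\emph{Step 4: large parameters.} Let $\eps>\eps_0$. If $\bar\delta$ is small,
then $\alpha\ge\alpha_0:=\eps_0/(4\gamma)$. Write $e=\norm{u-u^+}_1$; we may
assume $e\le1$. The function $\lambda\mapsto\Psi(\lambda u)$ is minimal at
$\lambda=1$, so
\[
\alpha_0J(u)\le\alpha J(u)=\scp{g^\delta-Ku}{Ku}\le C(\delta+e).
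\]
On the other hand $J(u)\ge\scp\eta u\ge J(u^+)-Ce$. Hence $\delta+e$ is bounded
below by a positive constant. For small $\bar\delta$ the same holds for $e$.
\end{proof}

\begin{remark}[The conjecture of Holler and Wirth]
Theorem~\ref{thm:lower} shows that the rate in \cite[Theorem~3]{HW} and in
Theorem~\ref{thm:upper} cannot be replaced by $o(\sqrt\delta)$. A larger
separation constant does not help, since $n\Delta\to\infty$ in the example. For
$d=2$, one image with $4\times4$ square pixels serves for all large
$n\equiv2\pmod4$. A different parameter choice does not help either, even one
which depends on the data, since the same data defeat every $\alpha$. Taking
$\delta=0$, we see that the error with exact data is already at least of order
$\sqrt\alpha$. The theorem does not exclude a linear rate for particular
images, such as those in the experiments of \cite{HW}.
\end{remark}

\begin{remark}[Certificates of minimal norm]
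The ansatz in Lemma~\ref{lem:cert} is modeled on the vanishing derivatives
precertificate of Duval and Peyr\'e \cite{DP}. We have added the constraint
$q''(0)\le0$, and $\gamma$ plays the role of its multiplier. Identifiable
measures with unstable support are known, see \cite[Chapter~5]{Duval}. What is
needed here is a degeneracy with a strictly positive multiplier at arbitrarily
large separation. It arises because the limiting profile $H$ is almost flat at
the middle step, so that the oscillating tails of the other edges dominate
there.
\end{remark}

\section{Conclusions}
\label{sec:concl}

The Bregman-Taylor technique carries over from sparse sequences to images with
axis-parallel edges. A local splitting into finitely many moments replaces the
finite support. In the plane, local monotonicity is then exactly the condition
under which a separated image is recovered from finitely many Fourier
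coefficients.

The rates behave differently in the two settings. For the $\ell^1$ penalty the
rate $\sqrt\delta$ of \cite{Lorenz} could be improved to $\delta$. For
anisotropic total variation the rate $\sqrt\delta$ is sharp, although the
inverse problem is Lipschitz stable on separated images.

We have not optimized $C_d$, nor computed the cutoff from which
Theorem~\ref{thm:lower} applies. For $d\ge3$, jumps of opposite sign may touch
in a set of dimension less than $d-2$. The argument of Theorem~\ref{thm:nec}
does not cover this case, and the necessity of local monotonicity remains open
there.

\end{document}
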